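# Discrete branching of cohomological representations from U(p,q) to U(p−1,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Π be any irreducible unitary representation of U(p,q) with the infinitesimal character of a finite-dimensional representation. We determine, by a sign rule, all irreducible subrepresentations of Π restricted to U(p−1,q) that have regular infinitesimal character. We assume neither temperedness nor discrete decomposability. We also prove the corresponding law for the tensor product with a Weil representation. As a special case, the relative branching law of Ørsted and Speh extends from rank one to every rank.

## 1. Introduction

We say that π *occurs* in a unitary representation X if it is isomorphic to a closed subrepresentation of X. We write $X_{\rm disc}$ for the closed span of the irreducible subrepresentations. An infinitesimal character of a unitary group is a multiset of numbers, and it is *regular* if no number is repeated.

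### 1.1 Previous results

The following is known about restriction from U(p,q) to U(p−1,q).

- H. He [He2] determined the discrete spectrum when Π is a discrete series representation. This is the case $\Pi=A_{\mathfrak q}(\lambda)$ with compact Levi subgroup.
- Discretely decomposable restrictions of $A_{\mathfrak q}(\lambda)$ are treated by Kobayashi's theory [Ko1] and Y. Oshima's explicit laws [Os]. Harris and Li [HL] detect certain components using lowest K-types.
- Ørsted and Speh [ØS], using [Ko2], found the relative branching law for the rank one symmetric spaces U(p,q)/U(1)×U(p−1,q) and U(p,q)/U(1)×U(p,q−1). Their representations have regular infinitesimal character and Levi subgroup $U(1)^2\times U(p-2,q)$ or $U(1)^2\times U(p,q-2)$.
- Kobayashi and Speh [KS] proved stability and vanishing theorems for symmetry breaking operators on smooth vectors. They also announced non-vanishing results for certain pairs of discrete series of higher rank symmetric spaces. A discrete component gives such an operator, but the converse can fail.

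Non-tempered Gan–Gross–Prasad conjectures were formulated in [GGP]. The recent results of Chen, Chong and Wang [CCW] on them concern non-archimedean fields.

We treat all $A_{\mathfrak q}(\lambda)$ in the good range, with an arbitrary Levi subgroup $\prod U(p_i,q_i)$.

### 1.2 Diagrams

We work with the double cover
$$G_{p,q}=\{(g,z)\in U(p,q)\times\mathbb C^\times: z^2=\det g\}.$$
It has characters $\det^t=z^{2t}$ for $t\in\frac12\mathbb Z$. Put
$$S_d(t)=\{t+\tfrac{d-1}2,\ t+\tfrac{d-3}2,\dots,\ t-\tfrac{d-1}2\},\qquad S_0(t)=\emptyset .$$

A *diagram* D of signature (p,q) and size n=p+q is a list of *blocks*
$$(I_i;p_i,q_i),\qquad I_i=S_{n_i}(t_i),\quad n_i=p_i+q_i\ge1,\quad 1\le i\le k .$$
We require $\sum p_i=p$, $\sum q_i=q$ and $t_1>\dots>t_k$. The segments $I_i$ must be disjoint and lie in a single coset of $\mathbb Z$ in $\frac12\mathbb Z$.

The ordered signatures define a θ-stable parabolic subalgebra $\mathfrak q$ with Levi subgroup $\prod U(p_i,q_i)$. Define λ by $\lambda+\rho=(I_1,\dots,I_k)$, and let A(D) be the unitary completion of $A_{\mathfrak q}(\lambda)$. It is a nonzero irreducible representation of $G_{p,q}$. Tensoring with $\det^t$ shifts all segments by t.

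The representation A(D) factors through U(p,q) when the coset is $\frac{n-1}2+\mathbb Z$. By [SR], this gives every irreducible unitary representation of U(p,q) with the infinitesimal character of a finite-dimensional representation. These are the *cohomological* representations.

Put $\mathbf e_+=(1,0)$ and $\mathbf e_-=(0,1)$. A block of signature $\mathbf e_\pm$ is a *singleton of sign* ±. A block with $p_iq_i>0$ is *indefinite*. Splitting a definite block into singletons does not change A(D). We may therefore assume that D is *reduced*, meaning that each block is a singleton or is indefinite. As is well known, A(D) determines the reduced diagram.

Let D be reduced and put $I_i^-=S_{n_i-1}(t_i)$. For a finite subset Y of the opposite coset $I_1+\frac12+\mathbb Z$, define
$$\varepsilon(x)=\varepsilon_{D,Y}(x)=(-1)^{\#\{i\,:\,t_i>x\}+\#\{y\in Y\,:\,y>x\}} .$$

- Y is *admissible* for D if every singleton $\{t_i\}$ of D has sign $\varepsilon(t_i)$.
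- Y is *regular* for D if it meets none of the segments $I_i^-$.

For Y admissible and regular, let $D_Y$ be the diagram with blocks
$$\big(I_i^-;\ (p_i,q_i)-\mathbf e_{\varepsilon(t_i)}\big)\quad(n_i\ge2),\qquad\quad \big(\{y\};\ \mathbf e_{-\varepsilon(y)}\big)\quad(y\in Y),$$
ordered by their centres. The numbers $t_i$ and $y$ are then distinct, and ε alternates along their decreasing list, starting with +. Hence $D_Y$ has signature (p−1,q) if |Y|=k−1, and signature (p,q) if |Y|=k.

### 1.3 New results

**Theorem 1.** *Let D be a reduced diagram of signature (p,q) with k blocks, where p≥1 and p+q≥2. Then*
$$\big(A(D)|_{G_{p-1,q}}\big)_{\rm disc}\ \cong\bigoplus_{\substack{Y\ \text{admissible}\\ |Y|=k-1}}\pi_Y .$$
*Each $\pi_Y$ is zero or irreducible with infinitesimal character $Y\sqcup I_1^-\sqcup\dots\sqcup I_k^-$. If Y is regular, then $\pi_Y\cong A(D_Y)$.*

*In particular, an irreducible unitary representation with regular infinitesimal character occurs in the restriction if and only if it is $A(D_Y)$ for an admissible regular Y with |Y|=k−1. It then occurs once.*

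Let $\omega_1$ be the Weil representation of $G_{r,s}$ attached to a positive Hermitian line, normalized as in §2.

**Theorem 2.** *Let E be a reduced diagram of signature (r,s) with segments $I_1,\dots,I_l$, where l≥1. Then*
$$\big(A(E)\otimes\overline{\omega_1}\big)_{\rm disc}\ \cong\bigoplus_{\substack{Y\ \text{admissible}\\ |Y|=l}}\sigma_Y .$$
*Each $\sigma_Y$ is zero or irreducible with infinitesimal character $Y\sqcup I_1^-\sqcup\dots\sqcup I_l^-$. If Y is regular, then $\sigma_Y\cong A(E_Y)$.*

We now specialize to symmetric spaces. Take $a_1>\dots>a_\ell\ge\frac{n-2\ell+1}2$ in $\frac{n-1}2+\mathbb Z$. Take signs $\alpha_1,\dots,\alpha_\ell$, of which r are + and s are −, with 2r≤p and 2s≤q. Let Π(a,α) be the representation whose diagram consists of

- the singletons $\{a_i\}$ and $\{-a_i\}$, both of sign $\alpha_i$, and
- the block $(S_{n-2\ell}(0);\,p-2r,\,q-2s)$, omitted if empty.

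These are the discrete series with regular infinitesimal character of the rank ℓ symmetric space U(p,q)/U(r,s)×U(p−r,q−s); see [MR, KS]. Define π(b,β) for U(p−1,q) in the same way.

**Corollary 3.** *Suppose p>2r and q≥2s, and let a and b both have length ℓ≥1. Then π(b,β) occurs in Π(a,α) if and only if, for all i and j,*
$$\alpha_i=(-1)^{\,i-1+\#\{j\,:\,b_j>a_i\}},\qquad \beta_j=(-1)^{\,j+\#\{i\,:\,a_i>b_j\}}. \tag{1}$$
*It then occurs once, and β also has r plus signs. No other discrete component has a regular infinitesimal character stable under negation. If p>2ℓ and q≥2ℓ, then for all a and b,*
$$\sum_{\alpha,\beta\in\{\pm\}^\ell}\dim\operatorname{Hom}_{U(p-1,q)}\big(\Pi(a,\alpha),\pi(b,\beta)\big)=1 .$$

For ℓ=1, condition (1) says that either α=β=+ and a>b, or α=β=− and a<b. This recovers Theorems 1.1 and 1.2 of [ØS].

**Scope.** If D has one indefinite block, as in [ØS], Corollary 9 also determines $\pi_Y$ for non-regular Y. With several indefinite blocks we do not identify these singular terms or decide which of them vanish. We do not describe the continuous spectrum.

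### 1.4 Method

We realize A(D) as a theta lift by deleting a *largest* block, of size d. A see-saw identity turns the restriction problem into a tensor product problem. We then lift again, inserting a block of size d−1 far below all the others. This gives a restriction problem for a smaller group. The key point is that both lifts lie in the range where the matrix coefficient integral converges and is positive, even though the representations are not tempered. The induction ends at He's theorem.

The integral is due to Li [Li1], and the use of theta lifts for this branching problem follows [He2]. The positivity argument in Lemma 5 comes from [He1, HLS]; see also [BMSZ]. Proposition 7 follows the method of [Li2], and related descriptions of theta lifts appear in [Co]. The shortening of each segment by one parallels Venkatesh's result for GL(n) [Ve].

## 2. Notation and quoted results

Let W have signature (r,s) and dimension m≥1. Put $H=G_{r,s}$, with maximal compact subgroup $K_H$. Let $w_1,\dots,w_m$ be an orthonormal basis of W with the positive vectors first.

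For $x\in\mathbb R^{\min(r,s)}$, let $h_x$ be the hyperbolic rotation with eigenvalues $e^{\pm x_j}$ on the plane spanned by $w_j$ and $w_{r+j}$. Every element of H lies in some $K_Hh_xK_H$. Define a $K_H$-bi-invariant function by
$$\Delta(h_x)=\prod_j(\cosh x_j)^{-1}.$$

Let Ξ be Harish-Chandra's spherical function. On the positive chamber we have $\rho(x)=\sum_j(m+1-2j)x_j$. There the Haar density is $O(e^{2\rho(x)})$, and $\Xi(h_x)=O((1+|x|)^Ne^{-\rho(x)})$ for some N. Therefore
$$\int_H\Xi(h)\,\Delta(h)^m\,dh<\infty. \tag{2}$$

A unitary representation is *tempered* if it is weakly contained in $L^2(H)$. We write $X_{\rm f}$ for the vectors of X that are finite under the maximal compact subgroup. They need not be smooth.

**(F1) Temperedness** [CHH]. If the coefficients of a dense set of vectors lie in $L^{2+\epsilon}(H)$ for every $\epsilon>0$, the representation is tempered. If X is tempered and $\xi,\xi'\in X_{\rm f}$, then
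$$|\langle h\xi,\xi'\rangle|\le(\dim\langle K_H\xi\rangle\,\dim\langle K_H\xi'\rangle)^{1/2}\,\|\xi\|\,\|\xi'\|\,\Xi(h).$$

**(F2) Cohomological representations.** For a diagram D put
$$\delta_i=p_i-q_i,\qquad \kappa_i=\tfrac12\Big(\sum_{j<i}\delta_j-\sum_{j>i}\delta_j\Big).$$
The lowest K-type μ(D) of A(D) has highest weight
$$\lambda+2\rho(\mathfrak u\cap\mathfrak p)=\big((t_i+\kappa_i)^{p_i};\ (t_i-\kappa_i)^{q_i}\big)_{i=1,\dots,k}, \tag{3}$$
where exponents denote repetition.

- (a) An irreducible unitary representation that contains μ(D) and has the infinitesimal character of A(D) is isomorphic to A(D) [VZ, Prop. 6.1].
- (b) A(D) is the Langlands quotient of a representation induced from $\tau\otimes e^\nu$. Here τ is tempered, and ν is the half sum of the positive restricted roots of $\prod U(p_i,q_i)$ [VZ, Thm. 6.16].
- (c) If $v\ne0$ lies in the lowest K-type of A(D), then $\langle gv,v\rangle>0$ for all $g\in\exp\mathfrak p_0$, where $\mathfrak k_0\oplus\mathfrak p_0$ is the Cartan decomposition [Su, Thm. 1.5].

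**(F3) Discrete series** [He2, Thm. 1.1]. Theorem 1 holds when all blocks of D are singletons.

He's formulation is as follows. The discrete spectrum is the multiplicity-free sum of the discrete series that satisfy an interlacing condition. In the merged decreasing list of the two Harish-Chandra parameters, neighbours from the same parameter must have opposite signs, and neighbours from different parameters must have equal signs. Reverse the signs of the smaller parameter. The condition then says that the signs alternate. Their sum is 1, so they start with +, which is our rule. For q=0 this is Weyl's branching law.

**The Weil representation.** Let V have signature (p,q) and dimension n. Put $G=G_{p,q}$, with maximal compact subgroup $K_G$. Write $\delta_V=p-q$ and $\delta_W=r-s$. The Weil representation $\omega_V$ of H×G has Fock space
$$\mathcal P_V=\operatorname{Sym}\big(W_+\otimes V_+\ \oplus\ W_-\otimes V_-\ \oplus\ (W_+\otimes V_-)^*\ \oplus\ (W_-\otimes V_+)^*\big).$$
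The maximal compact subgroups act naturally, twisted by the characters of weight $(\delta_V/2;-\delta_V/2)$ for $K_H$ and $(\delta_W/2;-\delta_W/2)$ for $K_G$. We have $\omega_{V_1\oplus V_2}=\omega_{V_1}\otimes\omega_{V_2}$. For $t\in\frac12\mathbb Z$ put
$$\omega_V^t=\omega_V\otimes({\det}^t\boxtimes{\det}^t).$$

There is a continuous seminorm $\mathcal N$ on the smooth vectors such that
$$|\langle\omega_V(h)\Phi,\Phi'\rangle|\le \mathcal N(\Phi)\,\mathcal N(\Phi')\,\Delta(h)^n\qquad(h\in H). \tag{4}$$
This standard bound (see [Li1]) follows from a Schrödinger model in which $h_x$ acts by unitary dilations of min(r,s) copies of $V\cong\mathbb R^{2n}$.

**(F4) Howe duality** [Ho]. Let σ be an irreducible $(\mathfrak h,K_H)$-module. The $(\mathfrak h,K_H)$-coinvariants of $\mathcal P_V\otimes\sigma^\vee$, for the action $\omega_V^t$, form a $(\mathfrak g,K_G)$-module of finite length. Its maximal semisimple quotient $\theta_V^t(\sigma)$ is zero or irreducible. The same holds with G and H exchanged. Inequivalent σ have inequivalent lifts when the lifts are nonzero. If n≥m, the infinitesimal character of a nonzero lift is that of σ together with $S_{n-m}(t)$ [Pr].

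A polynomial in $\mathcal P_V$ is *harmonic* if it is killed by the $K_G$-invariant homogeneous second order operators with constant coefficients.

**(F5) Harmonics** [Pa, Lemma 1.4.5]. Let $\alpha^+,\beta^+$ be non-increasing strings of integers ≥0, and let $\alpha^-,\beta^-$ be non-increasing strings of integers ≤0. Suppose that $(\alpha^+,\alpha^-)$ and $(\beta^+,\beta^-)$ have lengths r and s. Suppose also that $(\alpha^+,\beta^-)$ and $(\beta^+,\alpha^-)$ have lengths at most p and q. Then the harmonic polynomials of $\omega_V$ contain the $K_H\times K_G$-type $\mu\boxtimes\mu^\sharp$, where
$$\mu=(\alpha^+,\alpha^-;\ \beta^+,\beta^-)+(\tfrac{\delta_V}2;-\tfrac{\delta_V}2),$$
$$\mu^\sharp=(\alpha^+,0,\dots,0,\beta^-;\ \beta^+,0,\dots,0,\alpha^-)+(\tfrac{\delta_W}2;-\tfrac{\delta_W}2).$$

We also need an elementary formula. Let $\mathcal E_j$ be the degree operator in the variables attached to $w_j$ and $w_{r+j}$. For harmonic Φ and Φ′,
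$$\langle\omega_V(h_x)\Phi,\Phi'\rangle=\Big\langle\prod_j(\cosh x_j)^{-n-\mathcal E_j}\,\Phi,\ \Phi'\Big\rangle. \tag{5}$$

To see this, write $\omega_V=\omega_{V_+}\otimes\omega_{V_-}$, and let the group SU(1,1) of the j-th plane act on each factor separately. Its weights are p+(degree) on the first factor and −q−(degree) on the second, where the degree is taken in the variables of that plane and that factor. The operators that lower these degrees kill harmonic polynomials. So the multihomogeneous components of Φ are lowest or highest weight vectors for all these commuting groups. Such a unit vector of weight ±c has coefficient $(\cosh x_j)^{-c}$, and (5) follows.

In particular, the coefficient of the constant polynomial 1 has absolute value $\Delta^n$.

## 3. Theta lifting of Hilbert spaces

Let d≥0. Call a unitary representation X of H *d-tempered* if $\overline X\otimes\omega_U$ is tempered for every Hermitian space U of dimension d. The following are immediate.

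- Subrepresentations of a d-tempered representation are d-tempered.
- A d-tempered representation is (d+1)-tempered.
- If X is d-tempered and d≥1, then $X\otimes\overline{\omega_1}$ is (d−1)-tempered.

**Lemma 4.** *If all blocks of a diagram E have size at most d+1, then A(E) is d-tempered.*

*Proof.* The nonzero coordinates of ν in (F2b) are among the numbers $n_i-1,n_i-3,\dots$, and they lie in [0,d]. The $K_H$-finite coefficients of the induced representation are bounded by multiples of the spherical function with parameter ν. That function is at most $e^{d\sum|x_j|}\,\Xi(h_x)$; see [Kn, Props. 7.14 and 7.15]. So the $K_H$-finite coefficients of A(E) are $O(\Delta^{-d}\Xi)$.

By (4), the coefficients of $\overline{A(E)}_{\rm f}\otimes\mathcal P_U$ are then O(Ξ). Since $\Xi\in L^{2+\epsilon}(H)$, (F1) applies. ∎

For the rest of this section, let d=n−m≥0 and let X be d-tempered. Apply (F1) to the vectors $\bar\xi\otimes1$ in $\overline X\otimes\omega_U$. For each finite set F of $K_H$-types this gives a constant $C_F$ such that
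$$|\langle h\xi,\xi'\rangle|\le C_F\,\|\xi\|\,\|\xi'\|\,\Delta(h)^{-d}\,\Xi(h) \tag{6}$$
whenever the $K_H$-types of ξ and ξ′ lie in F.

On the algebraic tensor product $(\omega_V^t)^\infty\otimes\overline{X_{\rm f}}$, with H acting diagonally, define
$$\mathcal B(u,u')=\int_H\langle hu,u'\rangle\,dh .$$
By (2), (4) and (6), the integral converges absolutely, and
$$|\mathcal B(\Phi\otimes\bar\xi,\Phi'\otimes\bar\xi')|\le C'_F\,\mathcal N(\Phi)\,\mathcal N(\Phi')\,\|\xi\|\,\|\xi'\|. \tag{7}$$
The form $\mathcal B$ is Hermitian and G-invariant.

**Lemma 5.** *The form $\mathcal B$ is positive semidefinite.*

*Proof.* By (7) it suffices to treat $u\in\mathcal P_V\otimes\overline{X_{\rm f}}$. Write $V=V_0\oplus U$ with $\dim V_0=m$. Then $u=\sum_i\Phi_i\otimes\tau_i$, where $\Phi_i\in\mathcal P_{V_0}$ and the $\tau_i$ are $K_H$-finite vectors of the tempered representation $\omega_U\otimes\overline X$.

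By weak containment, the functions $\langle h\tau_i,\tau_j\rangle$ are simultaneous locally uniform limits of functions $\langle hf_i,f_j\rangle$. Here the $f_i$ lie in finite direct sums of copies of $C_c(H)$, with the left regular action. We may project the $f_i$ to a fixed finite set of $K_H$-types containing those of the $\tau_i$. By (F1), the approximating functions are then bounded by a fixed multiple of Ξ.

For each approximation,
$$\sum_{i,j}\int_H\langle\omega_{V_0}^t(h)\Phi_i,\Phi_j\rangle\langle hf_i,f_j\rangle\,dh=\Big\|\sum_i\int_H\omega_{V_0}^t(h)^{-1}\Phi_i\otimes f_i(h)\,dh\Big\|^2\ge0 .$$
By (2) and (4), dominated convergence gives $\mathcal B(u,u)\ge0$. ∎

Let $\Theta_V^t(X)$ be the Hilbert completion of the quotient by the radical of $\mathcal B$, and write [u] for the class of u. By (7), the map $\Phi\mapsto[\Phi\otimes\bar\xi]$ is a continuous G-map. Hence $\Theta_V^t(X)$ is a unitary representation of G, the vectors [u] are smooth, and the image of $\mathcal P_V\otimes\overline{X_{\rm f}}$ is dense.

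Invariance of Haar measure gives
$$[k\Phi\otimes\overline{k\xi}]=[\Phi\otimes\bar\xi],\qquad [Z\Phi\otimes\bar\xi]=-[\Phi\otimes\overline{Z\xi}] \tag{8}$$
for $k\in K_H$ and $Z\in\operatorname{Lie}H$, where ξ is smooth in the second identity. For that identity we use that an invariant derivative integrates to zero when both the function and the derivative are integrable.

**Proposition 6.**

1. *If σ is irreducible and d-tempered, then $\Theta_V^t(\sigma)$ is zero or is irreducible with Harish-Chandra module $\theta_V^t(\sigma)$.*
2. *If $X_{\rm disc}=\bigoplus_\gamma\sigma_\gamma$ with each $\sigma_\gamma$ irreducible, then $\Theta_V^t(X)_{\rm disc}=\bigoplus_\gamma\Theta_V^t(\sigma_\gamma)$.*
3. *Suppose d≥1 and V is the sum of V′ and a positive line. Then*
$$\Theta_V^t(X)|_{G_{p-1,q}}\cong\Theta_{V'}^t(X\otimes\overline{\omega_1}).$$

*Proof.* We use Harish-Chandra's theorem that, in a unitary representation, the closure of an irreducible Harish-Chandra module of smooth vectors is an irreducible subrepresentation.

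(1) By (8), the dense image of $\mathcal P_V\otimes\overline{\sigma_{\rm f}}$ is a quotient of the coinvariants in (F4). It has finite length and is unitary, so it is semisimple. Hence it is zero or $\theta_V^t(\sigma)$.

(2) Orthogonal subrepresentations of X have orthogonal lifts. With (7), this shows that $\Theta_V^t$ commutes with Hilbert direct sums. By part (1), it remains to prove the following: if $\Theta_V^t(X)$ contains an irreducible subrepresentation π, then X also contains one.

Fix $\Phi\in\mathcal P_V$ and $v\in\pi_{\rm f}$. Consider the conjugate-linear functional $\xi\mapsto\langle[\Phi\otimes\bar\xi],v\rangle$ on $X_{\rm f}$. By (8) it vanishes on all but finitely many $K_H$-isotypic components, and by (7) it is bounded. So there is a unique vector $T(\Phi\otimes\bar v)\in X_{\rm f}$ with
$$\langle T(\Phi\otimes\bar v),\xi\rangle=\langle[\Phi\otimes\bar\xi],v\rangle\qquad(\xi\in X_{\rm f}).$$
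The linear map $T:\mathcal P_V\otimes\overline{\pi_{\rm f}}\to X_{\rm f}$ is nonzero by density. It is $K_H$-equivariant, and it factors through the $(\mathfrak g,K_G)$-coinvariants.

For $Z\in\operatorname{Lie}H$ and smooth $\xi\in X_{\rm f}$, (8) gives
$$\langle T(Z\Phi\otimes\bar v),\xi\rangle=-\langle T(\Phi\otimes\bar v),Z\xi\rangle .$$
The smooth $K_H$-finite vectors form a core for the skew-adjoint generator of Z. Hence $T(\Phi\otimes\bar v)$ lies in its domain, and $ZT(\Phi\otimes\bar v)=T(Z\Phi\otimes\bar v)$. Iterating, we see that the image of T consists of smooth vectors and that T is $\mathfrak h$-equivariant.

By (F4) with the groups exchanged, this image has finite length. It therefore contains an irreducible submodule, whose closure is the required subrepresentation of X.

(3) Let $\mathcal P_1$ be the Fock space of the line. The space $(\omega_{V'}^t)^\infty\otimes\mathcal P_1\otimes\overline{X_{\rm f}}$ maps equivariantly to both sides, and the two inner products are given by the same integral. Its image on the left is dense because it contains $\mathcal P_V\otimes\overline{X_{\rm f}}$. Its image on the right is dense by (7), because $\mathcal P_1\otimes\overline{X_{\rm f}}$ meets each $K_H$-isotypic component of $\omega_1\otimes\overline X$ in a dense subspace. ∎

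## 4. Two non-vanishing results

Both results use the same test vector. Let σ be irreducible and d-tempered, where d=n−m. Let μ⊂σ be an irreducible $K_H$-subspace with orthonormal basis $(v_j)$. Let ι be an isometric $K_H$-map from μ into the harmonic polynomials of $\omega_V^t$. The vector
$$u=\sum_j\iota(v_j)\otimes\bar v_j$$
is $K_H$-fixed. Put $\Omega(h)=\iota^*\omega_V^t(h)\,\iota$, and let $M(h)\in\operatorname{End}\mu$ be the compression of σ(h) to μ. Then
$$\mathcal B(u,u)=\int_Hf(h)\,dh,\qquad f(h)=\langle hu,u\rangle=\operatorname{tr}\big(\Omega(h)M(h)^*\big). \tag{9}$$
The function f is continuous, integrable and $K_H$-bi-invariant, and $f(1)=\dim\mu$.

Let E be a diagram of signature (r,s), not necessarily reduced, with blocks $(S_{n_i}(t_i);r_i,s_i)$. Let $B=(S_d(t);p_0,q_0)$, where $d=p_0+q_0\ge0$. We say that B *fits* E if
$$|t_i-t|-\tfrac{n_i+d}2\in\mathbb Z_{\ge0}\quad\text{for all }i .$$
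For d≥1 this says that $S_d(t)$ lies in the coset of E and is disjoint from the segments of E.

If B fits E, define the diagram $E*B$ as follows. Replace $(r_i,s_i)$ by $(s_i,r_i)$ whenever $t_i<t$, and insert the block B if d>0.

**Proposition 7.** *Suppose that B fits E and that all blocks of E have size at most d+1. Let V have the signature of $E*B$. Then*
$$\Theta_V^t(A(E))\cong A(E*B).$$

*Proof.* The lift is defined by Lemma 4. After twisting we may assume t=0. Put $\delta_i=r_i-s_i$ and $\delta_0=p_0-q_0$, so that
$$\delta_V=\sum_{t_i>0}\delta_i+\delta_0-\sum_{t_i<0}\delta_i .$$
Let $\kappa_i$ be the numbers in (3) for E, and put $u_i=\kappa_i-\delta_V/2$. Write $\sum'$ for the sum over the blocks j of E whose centre lies strictly between 0 and $t_i$. Direct substitution gives
$$u_i=\begin{cases}-\frac{\delta_i}2-\sum'\delta_j-\frac{\delta_0}2,&t_i>0,\\[3pt] \phantom{-}\frac{\delta_i}2+\sum'\delta_j-\frac{\delta_0}2,&t_i<0.\end{cases}$$

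Since the segments are disjoint and B fits E,
$$|t_i|-\Big(\frac{n_i}2+{\sum}'n_j+\frac d2\Big)\in\mathbb Z_{\ge0}.$$
Hence the numbers $t_i\pm u_i$ are integers. They are ≥0 when $t_i>0$ and ≤0 when $t_i<0$. By (3),
$$\mu(E)=\big((t_i+u_i)^{r_i};\ (t_i-u_i)^{s_i}\big)_i+(\tfrac{\delta_V}2;-\tfrac{\delta_V}2).$$

So (F5) applies, with $\alpha^+,\beta^+$ coming from the blocks with $t_i>0$ and $\alpha^-,\beta^-$ from the other blocks. The two strings of inserted zeros in $\mu^\sharp$ have lengths $p_0$ and $q_0$.

The numbers κ of the diagram $E*B$ are
$$u_i+\tfrac{\delta_W}2\quad(t_i>0),\qquad \tfrac{\delta_W}2\quad(\text{for }B),\qquad -u_i+\tfrac{\delta_W}2\quad(t_i<0).$$
Comparing (3) with (F5) gives $\mu^\sharp=\mu(E*B)$.

Now form u with μ=μ(E), taking ι with values in the harmonic copy of $\mu\boxtimes\mu^\sharp$. The operator $\Omega(h_x)$ is positive definite by (5). The operator $M(h_x)$ is positive definite by (F2c). The trace of their product is positive, so (9) gives $\mathcal B(u,u)>0$.

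Thus $\Theta_V^t(A(E))$ is nonzero and contains $\mu(E*B)$. By Proposition 6(1) and (F4), it is irreducible and unitary, with the infinitesimal character of $A(E*B)$. Now apply (F2a). ∎

**Lemma 8.** *Suppose p≥r and q≥s, and put d=n−m. Let σ be any irreducible d-tempered representation of H. Suppose that the central element (1,−1) of H acts by the same sign on σ and on $\omega_V^{t}$. Then $\Theta_V^{t-N}(\sigma)\ne0$ for all large integers N.*

*Proof.* Fix a $K_H$-type μ⊂σ. Let $\mu_t$ be μ divided by the character by which $K_H$ acts on the constants in $\omega_V^t$. It is a representation of U(r)×U(s), and $\mu_{t-N}=\mu_t\otimes\det^N$. After lowering t by an integer, we may assume that $\mu_t$ is polynomial.

The subspace $\mathcal P^+=\operatorname{Sym}(W_+\otimes V_+\oplus W_-\otimes V_-)$ consists of harmonic polynomials, because each term of an invariant second order operator differentiates one of the other variables. Since p≥r and q≥s, it contains every irreducible polynomial representation of $GL_r\times GL_s$. So for every N≥0 we can choose ι for $\omega_V^{t-N}$ with values in $\mathcal P^+$.

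On $\mathcal P^+$, the operator $\prod_j(\cosh x_j)^{-\mathcal E_j}$ is the natural action of a diagonal matrix $c_x\in GL_r\times GL_s$ with $\det c_x=\Delta(h_x)^2$. By (5),
$$\Omega_N(h_x)=\Delta(h_x)^n\,\mu_{t-N}(c_x)=\Delta(h_x)^{2N}\,\Omega_0(h_x).$$
The integral (9) for t−N is therefore $\int_H\Delta^{2N}f$, with f independent of N.

The sets {Δ>c} shrink to $K_H$ as c increases to 1. Choose 0<c<c′<1 such that $\operatorname{Re}f\ge\frac12$ on {Δ>c}. The real part of the integral is at least
$$\tfrac12\,(c')^{2N}\operatorname{vol}\{\Delta>c'\}-c^{2N}\|f\|_{L^1},$$
which is positive for large N. ∎

## 5. Proof of Theorems 1 and 2

For n≥2, let P(n) be Theorem 1 for diagrams of size n. For m,c≥1, let Q(m,c) be Theorem 2 for diagrams of size m whose blocks all have size at most c+1.

### Step A. P(m+c) implies Q(m,c)

Let E be as in Q(m,c), with l blocks and signature (r,s). Put $X=A(E)\otimes\overline{\omega_1}$. By Lemma 4, A(E) is c-tempered, so X is (c−1)-tempered.

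Let t range over the sufficiently negative numbers for which
$$B_t=(S_c(t);\,1,\,c-1)$$
fits E. Then $D^t=E*B_t$ is simply E followed by $B_t$. The block $B_t$ is a positive singleton if c=1 and is indefinite otherwise. So $D^t$ is reduced, of size m+c, with l+1 blocks.

Let V′ have signature (r,s+c−1). Propositions 7 and 6(3) give
$$A(D^t)|_{G_{r,s+c-1}}\cong\Theta_{V'}^t(X). \tag{10}$$
The representation X does not depend on t. Since (10) is nonzero, the element (1,−1) acts by the same sign on X and on $\omega_{V'}^t$.

*Constraints on the components.* Let σ′⊂X be irreducible, with infinitesimal character χ. By Lemma 8, $\Theta_{V'}^t(\sigma')$ is nonzero for all sufficiently negative t. It is then an irreducible component of (10), with infinitesimal character $\chi\sqcup S_{c-1}(t)$. Applying P(m+c) and cancelling $S_{c-1}(t)$, we get
$$\chi=Y\sqcup I_1^-\sqcup\dots\sqcup I_l^-$$
for a set Y of size l that is admissible for $D^t$. Since $B_t$ is the last block, Y is also admissible for E.

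Suppose two orthogonal irreducible subrepresentations of X had the same infinitesimal character. For sufficiently negative t, their lifts would be orthogonal nonzero components of (10) with the same infinitesimal character. This contradicts P(m+c), because the infinitesimal character of $\pi_Y$ determines Y. So $X_{\rm disc}$ has the form stated in Theorem 2.

*The regular components.* Let Y be admissible and regular for E, with |Y|=l. Take t so negative that $S_c(t)$ lies below Y and below all segments of E. Then $\varepsilon_{D^t,Y}(t)=(-1)^{2l}=+1$. So Y is admissible and regular for $D^t$, and
$$(D^t)_Y=E_Y*(S_{c-1}(t);\,0,\,c-1).$$

By P(m+c), the representation $A((D^t)_Y)$ occurs in (10). By Proposition 6(2), it is isomorphic to $\Theta_{V'}^t(\sigma')$ for some irreducible σ′⊂X.

The blocks of $E_Y$ have size at most c. So Proposition 7, with d=c−1, shows that $A((D^t)_Y)$ is also isomorphic to $\Theta_{V'}^t(A(E_Y))$. Proposition 6(1) and the injectivity in (F4) give $\sigma'\cong A(E_Y)$. This proves Q(m,c).

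### Step B. P(n) holds for all n≥2

We argue by induction on n. Let D be reduced of size n, with k blocks and signature (p,q).

If all blocks are singletons, use (F3). If k=1, then $A(D)=\det^{t_1}$, and its restriction is $A(D_\emptyset)$. These two cases cover n=2.

Otherwise, choose a block $B=(S_d(t);p_0,q_0)$ of D of largest size. Then d≥2, and $p_0,q_0\ge1$ because D is reduced. Let E be obtained from D by deleting B and reversing the signatures of the blocks below B. Then E is reduced and $D=E*B$.

The diagram E has size m=n−d≥1, and it has k−1 blocks, each of size at most d. Since m+(d−1)=n−1≥2, the induction hypothesis and Step A give Q(m,d−1). So Theorem 2 holds for E.

Let V′ have signature (p−1,q). Proposition 7 and Proposition 6(2),(3) give
$$\big(A(D)|_{G_{p-1,q}}\big)_{\rm disc}\cong\Theta_{V'}^t\big(A(E)\otimes\overline{\omega_1}\big)_{\rm disc}\cong\bigoplus_Y\Theta_{V'}^t(\sigma_Y),$$
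where Y runs over the sets of size k−1 that are admissible for E.

Put $\pi_Y=\Theta_{V'}^t(\sigma_Y)$. By Proposition 6(1) it is zero or irreducible. By (F4), its infinitesimal character is that of $\sigma_Y$ together with $S_{d-1}(t)$, as required.

From the definition of ε,
$$\varepsilon_{D,Y}(x)=\begin{cases}\phantom{-}\varepsilon_{E,Y}(x),&x>t,\\-\varepsilon_{E,Y}(x),&x<t.\end{cases} \tag{11}$$
The signatures in D and E differ by reversal exactly below t. The indefinite block B imposes no admissibility condition. Hence Y is admissible for D if and only if it is admissible for E.

Finally, let Y be admissible and regular for D. It is then regular for E, so $\sigma_Y\cong A(E_Y)$. Put
$$B^-=\big(S_{d-1}(t);\ (p_0,q_0)-\mathbf e_{\varepsilon_{D,Y}(t)}\big).$$
Its signature has nonnegative entries because B is indefinite. It fits $E_Y$ because Y is regular for D. By (11),
$$D_Y=E_Y*B^-.$$
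This diagram has signature (p−1,q), and the blocks of $E_Y$ have size at most d−1. Proposition 7 therefore gives
$$\pi_Y\cong\Theta_{V'}^t(A(E_Y))\cong A(D_Y).$$

This proves P(n), and hence Theorem 1. Theorem 2 now follows from Step A by taking c large enough. ∎

## 6. Consequences

### Proof of Corollary 3

First suppose q>2s. The diagram of Π(a,α) is then reduced, with 2ℓ+1 blocks. By Theorem 1, the components whose infinitesimal character is regular and stable under negation correspond to the admissible regular sets Y=−Y of size 2ℓ. Such a set has the form $\{\pm b_1,\dots,\pm b_\ell\}$ with $b_1>\dots>b_\ell\ge\frac{n-2\ell}2$.

The decreasing list of the numbers $\pm a_i$, $\pm b_j$ and 0 is symmetric and has length 4ℓ+1. So ε(−x)=ε(x) on this list, and ε(0)=+1. Admissibility thus means $\alpha_i=\varepsilon(a_i)$ for all i, which is the first half of (1).

The diagram $D_Y$ has singletons $\pm b_j$ of sign $-\varepsilon(b_j)$ and a central block of signature (p−1−2r, q−2s). Hence $A(D_Y)=\pi(b,\beta)$, with β given by the second half of (1).

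Now suppose q=2s. Split the central block into c=p−2r positive singletons. Admissibility requires ε=+1 at each of them. The only possible element of Y between two neighbouring ones is their midpoint, so $Y\supset S_{c-1}(0)$. A symmetric admissible Y therefore has the form $S_{c-1}(0)\sqcup\{\pm b_1,\dots,\pm b_\ell\}$.

For any Y of this form, the central singletons do have ε=+1. The midpoints receive sign + in $D_Y$, and together they form the central block of signature (c−1,0). The signs at $\pm a_i$ and $\pm b_j$ are as before, so we reach the same conclusion.

In both cases ε alternates along the 2ℓ numbers $a_i,b_j$, which gives $\sum\alpha_i=\sum\beta_j$. Different β give different reduced diagrams, hence inequivalent representations. For fixed a and b, condition (1) has exactly one solution (α,β). This gives the last assertion. ∎

### Singular components

For theta lifts of discrete series we obtain the whole discrete spectrum, with no regularity assumption on either group.

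**Corollary 9.** *Let E consist of m≥1 singletons. Let V have signature (p,q), with p≥1 and p+q≥m+2, and let V′ have signature (p−1,q). If $\theta_V^t(A(E))\neq0$, then, after unitary completion,*
$$\big(\theta_V^t(A(E))|_{G_{p-1,q}}\big)_{\rm disc}\cong\bigoplus_{\substack{Y\ \text{admissible for }E\\ |Y|=m}}\theta_{V'}^t(A(E_Y)).$$

*Proof.* Every Y is regular for E, and every $A(E_Y)$ is a discrete series representation. Ichino [Ic, Prop. 1.2] proved that, for a discrete series representation and a target space of larger dimension, the matrix coefficient integral $\mathcal B$ is nonzero exactly when the theta lift is nonzero. So Θ and θ agree for all the lifts in the statement. Now combine Proposition 6 with Theorem 2. ∎

Atobe's combinatorial criterion [At, Thm. 1.7] decides which summands are nonzero. By Proposition 7, the corollary applies to every reduced diagram with at least two blocks, exactly one of which is indefinite. Together with (F3), it gives the entire discrete spectrum of the restriction of every Π(a,α), including the representations studied in [ØS].
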